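# Jucys–Murphy filtrations for Soergel bimodules of types $\mathcal B$ and $\mathcal D$

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Khovanov [Kh] lifted Ocneanu's Markov trace [J] to the Hochschild cohomology of Soergel bimodules of type $\mathcal A$. His construction makes sense for every Weyl group, so one may ask how much of the type $\mathcal A$ theory survives in the other types.

The Markov traces of types $\mathcal B$ and $\mathcal D$ were classified in [GL, Ge]. Gomi [Go] singled out one trace in each type, and Webster and Williamson [WW] showed that it is the one coming from Soergel bimodules. Bezrukavnikov and Tolmachov [BT] constructed an object representing each Hochschild degree. In type $\mathcal A$ they proved that this object is filtered by products of Jucys–Murphy braids. The two extreme degrees in type $\mathcal A$ had been related by the full twist in [GHMN].

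Recently Tolmachov and Zhylinskyi [TZ] expressed the traces of types $\mathcal B$ and $\mathcal D$ through Jucys–Murphy elements. In their closing remark they leave open the construction of filtrations categorifying these formulae, and the categorification of the additional Markov rules of these two types. In this paper we solve both problems, in the homotopy category of Soergel bimodules.

In more detail: let $t,s_1,\dots,s_{N-1}$ be the usual generators of the group of signed permutations, and let $T_t,T_1,\dots,T_{N-1}$ be the corresponding Rouquier complexes. In type $\mathcal D$ the complex $T_t$ is the involution implementing the diagram automorphism. Put

$$j_n=T_{n-1}\cdots T_1T_tT_1\cdots T_{n-1},\qquad j_I=\prod_{i\in I}j_i\quad\text{for } I\subset\{1,\dots,N\}.$$

By [TZ], the $k$th coefficient of the trace is represented in the Hecke algebra by

$$e_k(j_1^2,\dots,j_N^2)\ \text{ in type }\mathcal B,\qquad (-1)^k\sum_{i+i'=2k}(-1)^i v^{\,i'-i}\,e_i(j)\,e_{i'}(j)\ \text{ in type }\mathcal D.$$

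We prove (Theorem 3) that the functor $HH^k$ is represented by a complex which has a filtration with the following quotients, each occurring once:

$$\begin{array}{lll}
\text{type }\mathcal B: & j_I^2\,(-2k), & |I|=k,\\[2pt]
\text{type }\mathcal D: & j_Ij_{I'}\,(-2|I|)\,[\,|I|-k\,], & |I|+|I'|=2k.
\end{array}$$

Here $(1)$ is the internal shift and $[1]$ the cohomological shift. This lifts the formulae of [TZ] term by term.

The strategy is to remove one strand at a time, using the partial traces introduced for type $\mathcal A$ in [GHMN]. In type $\mathcal B$ these again take values in Soergel bimodules. In type $\mathcal D$ they do not, because the cokernel of $x_n-x_n'$ acquires torsion. The main point of the paper is that this torsion is generated by a Pfaffian relation, and that it accounts exactly for the odd powers of the $j_n$.

In Section 2 we give an inductive generating set for our categories. In Section 3 we compute the partial traces on it and derive exact sequences for Hochschild cohomology. In Section 4 we construct the representing complexes. Finally, in Section 5 we categorify the rules of [GL, Ge] involving the conjugates of $t$. In type $\mathcal B$ this is a statement about links in the solid torus.

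## 2. An inductive generating set

Fix $N\ge1$, and let $R=\mathbb C[x_1,\dots,x_N]$ with $\deg x_i=2$. Our shifts are $M(1)^i=M^{i+1}$ for the internal grading and $X[1]^i=X^{i+1}$ for complexes. Juxtaposition means $\otimes_R$. The symbol $\operatorname{Hom}$ denotes bimodule maps of all internal degrees, and for complexes it denotes the Hom complex. On a bimodule we write $f$ for the left action and $f'$ for the right action of $f\in R$.

Let $W_n$ be the group of signed permutations of $x_1,\dots,x_n$. It is generated by $t:x_1\mapsto -x_1$ and the transpositions $s_1,\dots,s_{n-1}$. Reduced words always refer to these generators. Let $R_w$ be the bimodule $R$ on which $f'=w(f)$. For a reflection $s$ put

$$B_s=R\otimes_{R^s}R(1),\qquad T_s=[\,\underline{B_s}\to R(1)\,],\qquad T_s^{-1}=[\,R(-1)\to \underline{B_s}\,],$$

where the underlined term lies in degree $0$. We write $B_i,T_i$ for $B_{s_i},T_{s_i}$. We treat both types at once by the following convention: **in type $\mathcal D$ we redefine $B_t=T_t=T_t^{-1}=R_t$.**

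**Definition 1.** For $0\le n\le N$, let $\mathcal S_n$ be the category of graded $R$-bimodules generated by $R$ and by the $B_s$, for $s$ a generator of $W_n$, under tensor products, direct sums, direct summands and shifts. Let $\mathcal H_n$ be its bounded homotopy category.

In type $\mathcal D$ we have $R_tB_1R_t=B_{ts_1t}$, and $R_t$ commutes with the other $B_i$. So $\mathcal S_n$ is the direct sum of an *even* and an *odd* part, according to the parity of the number of factors $R_t$. The even part is the category of Soergel bimodules of type $\mathcal D_n$. Moving all factors $R_t$ to the right turns a reduced word into a reduced word of type $\mathcal D_n$, possibly followed by $t$.

Every object of $\mathcal S_n$ is free on each side. It is obtained by extension of scalars from a bimodule over $\mathbb C[x_1,\dots,x_n]$.

The complexes $T_s$ are invertible and satisfy the braid relations [Ro]. So $T_w$ is defined for $w\in W_n$, and we put $\nabla_w=(T_{w^{-1}})^{-1}$. We use the following published results. The first two extend at once to the odd part, since $R_t$ is invertible.

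**(F1)** [So] Up to shift, the indecomposable objects of $\mathcal S_n$ are indexed by $W_n$. The one indexed by $w$ is a summand of the product of the $B_s$ along any reduced word of $w$. The duality $\operatorname{Hom}_{R\text{-}}(-,R)$ is an involution of $\mathcal S_n$ which preserves parity.

**(F2)** [LW] The complex $\operatorname{Hom}(T_v,\nabla_w)$ is acyclic for $v\ne w$. For $v=w$ its cohomology is $R$, generated in bidegree $(0,0)$. Moreover, by (F1) and triangularity, each of the families $\{T_w\}$ and $\{\nabla_w\}$ generates $\mathcal H_n$ under cones and shifts.

**(F3)** [WW] The Hochschild cohomology of a Soergel bimodule of a Weyl group is a free module over the polynomial ring.

Now let $\omega_n\in W_n$ be the sign change of $x_n$. It has the reduced word

$$\omega_n=s_{n-1}\cdots s_1\,t\,s_1\cdots s_{n-1},$$

so that $j_n=T_{\omega_n}$. Let $\Theta_n$ be the product of the $B_s$ along this word. Thus $\Theta_1=B_t$ and $\Theta_n=B_{n-1}\Theta_{n-1}B_{n-1}$. Let $\ell_n=2n-1$ in type $\mathcal B$, and $\ell_n=2n-2$ in type $\mathcal D$.

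The next lemma collects standard facts which will be used repeatedly. The coset representatives in (i) are those underlying the inductive bases of [La].

**Lemma 1.**

(i) *The prefixes of the word $\omega_n$ are the minimal length representatives of $W_{n-1}\backslash W_n$. Its suffixes are those of $W_n/W_{n-1}$.*

(ii) *The element $\omega_n$ commutes with $W_{n-1}$, and $\omega_nW_{n-1}=\{w:w(x_n)=-x_n\}$. No proper subword of $\omega_n$ represents an element of this coset.*

(iii) *On $T_s$, the actions of $s(f)$ and $f'$ are homotopic.*

(iv) *Let $s$ be a generator, other than $t$ in type $\mathcal D$, with root $\alpha$. The identity of $B_s$ defines a map $T_s\to T_s^{-1}$, which fits into an exact triangle*
$$[\,\underline{R(-1)}\xrightarrow{\ \alpha\ }R(1)\,]\to T_s\to T_s^{-1}.$$

**Proposition 1.** *Every object of $\mathcal S_n$ is a summand of a direct sum of objects $L\Theta L'$, where $L,L'\in\mathcal S_{n-1}$ and $\Theta$ is one of $R$, $B_{n-1}$ (for $n\ge2$), $\Theta_n$.*

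*Proof.* By Lemma 1(i), each $w\in W_n$ has a reduced word consisting of a word in $W_{n-1}$ followed by a prefix of $\omega_n$. A non-empty proper prefix consists of $s_{n-1}$ followed by a word in $W_{n-1}$. Now apply (F1). $\square$

## 3. Partial traces and Hochschild cohomology

In what follows, *torsion* means torsion for the left action of $R$. Every non-zero polynomial divides a non-zero $W_N$-invariant. So this is the same as torsion over $R^{W_N}$, which acts in the same way on both sides.

**Definition 2.** For $M\in\mathcal S_n$ put

$$K(M)=\ker(x_n-x_n'),\qquad C(M)=\operatorname{coker}(x_n-x_n'),\qquad P(M)=C(M)/\text{torsion},$$

$$Q(M)=\big(\operatorname{coker}(x_n+x_n')/\text{torsion}\big)(-\ell_n).$$

On $Q(M)$ we change the sign of the right action of $x_n$, so that $x_n=x_n'$ on all four bimodules. We add the subscript $n$ when necessary.

**Lemma 2.**

(i) *Let $F$ be one of $K,C,P,Q$, and let $L,L'\in\mathcal S_{n-1}$. Then $F(LML')\cong LF(M)L'$, naturally in $L$ and $M$.*

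(ii) *The functor $Q$ vanishes on the product of the $B_s$ along any proper subword of $\omega_n$, and $Q(\Theta_n)=R$.*

*Proof.* (i) Write $L=L_0\otimes\mathbb C[x_n]$ and $L'=L_0'\otimes\mathbb C[x_n]$. Then $LML'$ is obtained by tensoring $M$ with $L_0$ and $L_0'$ over the remaining variables. This operation is exact. It commutes with $x_n$, with $x'_n$ and with $R^{W_N}$.

(ii) Over the field of fractions, a product of $B_s$'s splits into bimodules $R_w$ indexed by subwords. On $R_w$ the operator $x_n+x_n'$ is zero if $w\in\omega_nW_{n-1}$, and is invertible otherwise. Hence $Q(M)(\ell_n)$ is the image of $M$ in the sum of the components with $w\in \omega_nW_{n-1}$.

By Lemma 1(ii), a proper subword has no such component, and $\Theta_n$ has exactly one. The surjections $B_s\to R_s(1)$ give a surjection $\Theta_n\to R_{\omega_n}(\ell_n)$, which identifies this image. $\square$

The next lemma is the inductive step. For a bimodule $Y$, let $Y^s$ denote $Y$ with both actions twisted by $s=s_{n-1}$.

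**Lemma 3.** *Let $n\ge2$, $X\in\mathcal S_{n-1}$ and $M=B_{n-1}XB_{n-1}$. There is an exact sequence*

$$0\to C_{n-1}(X)^s\to C_n(M)\to X(2)\to0 .$$

*If $P_{n-1}(X)\in\mathcal S_{n-2}$, then $P_n(M)\cong X(2)\oplus P_{n-1}(X)$.*

*Proof.* Let $a,a'$ denote the left and right actions of $x_{n-1}$ on $X$, and let $b$ denote the action of $x_n$. Then

$$M(-2)=X[u,u']\big/\big((u-a)(u-b),\ (u'-a')(u'-b)\big).$$

Here $x_n,x_n'$ act as $u,u'$, while $x_{n-1},x_{n-1}'$ act as $a+b-u$ and $a'+b-u'$. Therefore

$$C_n(M)(-2)=X[u]\big/(u-b)\cdot(u-a,\ u-a').$$

Multiplication by $u-b$ is injective on $X[u]$. So the multiples of $u-b$ form a copy of $X/(a-a')X$, on which $x_n$ acts as $a$ and $x_{n-1}$ acts as $b$. The quotient by them is $X$. This is the required sequence.

Put $Y=P_{n-1}(X)$, with projection $\pi:X\to Y$. Since $X$ is torsion-free, we obtain the exact sequence

$$0\to Y^s\to P_n(M)\to X(2)\to0 .$$

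Suppose that $Y\in\mathcal S_{n-2}$. Then $Y=Y_0\otimes\mathbb C[a,b]$. Hence $Y^s\cong Y$, and $Y$ carries the divided difference operator $\partial=(1-s)/(a-b)$. This operator satisfies

$$\partial(ag)-b\,\partial(g)=g. \tag{1}$$

Write $X=X_0\otimes\mathbb C[b]$. For $f=\sum f_kb^k$ with $f_k\in X_0$, define

$$\sigma(f)=\sum f_ku^k-(u-b)\sum a^k\,\partial(\pi f_k)\ \in P_n(M).$$

This map lifts the identity of $X$, and it commutes with the variables other than $x_{n-1},x_n$. It commutes with $x_n$, because $u$ acts as $a$ on $Y^s$. Finally,

$$(a+b-u)\,\sigma(f)=\sum af_k\,u^k-(u-b)\sum a^k\big(\pi f_k+b\,\partial(\pi f_k)\big),$$

and this equals $\sigma(af)$ by (1). The same computation applies to $a'$, which acts on $Y$ as $a$. So $\sigma$ splits the sequence. $\square$

**Theorem 1.** *The functors $K,P,Q$ take $\mathcal S_n$ to $\mathcal S_{n-1}$. In type $\mathcal B$ we have $C=P$. In type $\mathcal D$ the functors $K$ and $P$ preserve parity, $Q$ reverses it, and there is a natural exact sequence*

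$$0\to Q(M)/x_nQ(M)\to C(M)\to P(M)\to0. \tag{2}$$

*Proof.* We start from the following direct computations:

$$C(R)=R,\qquad C(B_{n-1})=R(1),\qquad C(\Theta_1)=\begin{cases}R(1)&\text{in type }\mathcal B,\\ R/x_1R&\text{in type }\mathcal D.\end{cases}$$

By Lemma 3 and induction, $P(\Theta_n)$ lies in $\mathcal S_{n-1}$, and it is odd in type $\mathcal D$. The same induction determines the torsion of $C(\Theta_n)$. It is zero in type $\mathcal B$. In type $\mathcal D$ it is the left module $R/x_nR$, generated in degree $0$.

Proposition 1 and Lemma 2 now give the assertions on $P$ and $Q$, and the equality $C=P$ in type $\mathcal B$. The assertion on $K$ follows from (F1), since $K$ applied to the dual of $M$ is the dual of $P(M)$.

It remains to construct (2). Let $\epsilon=1$ if $M$ is even and $\epsilon=-1$ if $M$ is odd. Put

$$p=x_1\cdots x_{n-1},\qquad \eta=p-\epsilon\,p'.$$

The Pfaffian $px_n$ commutes with $B_1,\dots,B_{n-1}$ and anticommutes with $R_t$. So $px_n=\epsilon\,p'x_n'$ on $M$, and therefore

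$$x_n\,\eta=0\quad\text{on } C(M).$$

Consider the natural map $\eta:M\to C(M)$ and the natural projection $\rho:M\to Q(M)/x_nQ(M)$. We claim that *the image of $\eta$ is the torsion of $C(M)$, and that $\ker\eta=\ker\rho$.* Since $\eta$ has degree $\ell_n$, this claim gives (2).

The claim passes to direct sums and summands. The element $p$ commutes with even objects of $\mathcal S_{n-1}$ and anticommutes with odd ones. So on $LML'$ the operator $\eta$ is $\pm\,1\otimes\eta\otimes1$. By Proposition 1 it therefore suffices to treat $R$, $B_{n-1}$ and $\Theta_n$.

For $R$ and $B_{n-1}$, the module $C(M)$ is torsion-free and $Q(M)=0$. The claim is then clear.

Let $M=\Theta_n$. The map $\rho$ factors through $C(M)$. On its target $R/x_nR$ the operator $\eta$ acts as $2p$, because $\epsilon=-1$ and $\omega_n$ fixes $p$.

The element $g=1\otimes\cdots\otimes1$ has degree $-\ell_n$. So $\eta g$ is a torsion element of degree $0$, and its image under $\rho$ is $2p\ne0$. Hence $\eta g$ generates the torsion of $C(M)$. Since $R/x_nR$ is a domain, $\rho$ is injective on this torsion. Thus $\eta m=0$ if and only if $2p\,\rho(m)=0$, that is, if and only if $\rho(m)=0$. $\square$

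**Definition 3.** For $M\in\mathcal S_n$, let $H^k_n(M)$ be the $k$th cohomology of the Koszul complex of the operators $x_i-x_i':M\to M(2)$, for $1\le i\le n$. The complex lies in degrees $0,\dots,n$.

Thus $H_N^k=HH^k$. For $n<N$ we obtain Hochschild cohomology in rank $n$, tensored with $\mathbb C[x_{n+1},\dots,x_N]$. In particular, (F3) says that $H_n^k(M)$ is free in type $\mathcal B$, and also in type $\mathcal D$ when $M$ is even.

**Theorem 2.** *Let $n\ge1$ and $M\in\mathcal S_n$, and write $H=H_{n-1}$. There is a natural exact sequence*

$$0\to H^k(KM)\to H_n^k(M)\to H^{k-1}(CM)(2)\to0. \tag{3}$$

*In type $\mathcal D$ there are also natural exact sequences*

$$0\to H^{k-1}(QM)/x_n\to H^{k-1}(CM)\to H^{k-1}(PM)\to0\qquad(M\text{ odd}), \tag{4}$$

$$0\to H^{k-1}(CM)\to H^{k-1}(PM)\to H^{k}(QM)/x_n\to0\qquad(M\text{ even}). \tag{5}$$

*Proof.* We note two facts first.

- The variable $x_n$ is a non-zero-divisor on $H(QM)$, and $H(QM/x_nQM)=H(QM)/x_n$.
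- If $L\in\mathcal S_{n-1}$ is odd, then $p=x_1\cdots x_{n-1}$ annihilates $H(L)$. Indeed, $p=-p'$ on $L$, whereas $p=p'$ on Koszul cohomology.

We argue by induction on $n$. At the same time we prove the following statement, which is vacuous for $n=0$:

$(*)$ *If $M$ is odd, every associated prime of $H_n^k(M)$ is one of $(x_1),\dots,(x_n)$.*

*Proof of (3).* The two-term complex $[\,x_n-x_n':M\to M(2)\,]$ has cohomology $KM$ and $CM(2)$. This gives a long exact sequence with connecting maps

$$d:H^{k-1}(CM)(2)\to H^{k+1}(KM).$$

We have to show that $d=0$. By naturality we may assume that $M$ is a product of $B_s$'s.

Let $\Delta$ be the product of all roots of the given type in rank $N$. Then $M[\Delta^{-1}]$ is a direct sum of bimodules $R_w[\Delta^{-1}]$. On each of them $x_n-x_n'$ is either zero or injective, and in both cases the connecting map vanishes. So $d$ vanishes after inverting $\Delta$.

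Now $\Delta$ is a non-zero-divisor on the target of $d$. Indeed, the target is free by (F3), unless we are in type $\mathcal D$ and $M$ is odd. In that case we apply $(*)$ in rank $n-1$, noting that no root of type $\mathcal D$ is a multiple of some $x_i$. Hence $d=0$.

*Proof of (4).* Let $M$ be odd, and consider the connecting map $H^{k-1}(PM)\to H^k(QM)/x_n$ of (2). Its source is annihilated by $p$. Its target is a free $R/x_nR$-module, because $QM$ is even. So the connecting map is zero, which proves (4). Now $(*)$ follows from (3), (4) and the induction hypothesis.

*Proof of (5).* Let $M$ be even. If $n=1$, then $QM=0$ and there is nothing to show. Let $n\ge2$, and let $Z$ be the image of $H^k(QM)/x_n$ in $H^k(CM)$. We have to show that $Z=0$ for every $k$.

Since $QM$ is odd, $Z$ is annihilated by the regular sequence $x_n,p$. Hence $\operatorname{Ext}^1_R(Z,R)=0$. By (3), the preimage of $Z(2)$ in $H^{k+1}_n(M)$ is an extension of $Z(2)$ by the free module $H^{k+1}(KM)$. This extension splits, so $Z(2)$ embeds in $H_n^{k+1}(M)$. That module is free by (F3), and therefore $Z=0$. $\square$

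## 4. Construction of the representing complexes

We extend all our functors to complexes term by term. By Theorem 1, this gives exact functors $K,P,Q:\mathcal H_n\to\mathcal H_{n-1}$. For $L\in\mathcal S_{n-1}$ and $M\in\mathcal S_n$ the definitions give

$$\operatorname{Hom}(L,M)=\operatorname{Hom}(L,KM),\qquad \operatorname{Hom}(M,L)=\operatorname{Hom}(PM,L). \tag{6}$$

**Lemma 4.**

(i) *If $w\in W_n\setminus W_{n-1}$, then $P(T_w)\simeq0$ and $K(\nabla_w)\simeq0$.*

(ii) *We have $Q(j_n)=Q(j_n^{-1})=R$ and $P(j_n^2)\simeq R$.*

*Proof.* (i) By (6) and (F2), the complex $\operatorname{Hom}(PT_w,\nabla_u)$ is acyclic for all $u\in W_{n-1}$. These $\nabla_u$ generate $\mathcal H_{n-1}$, so $PT_w\simeq0$. The proof for $K$ is dual.

(ii) The term of degree $0$ in $j_n^{\pm1}$ is $\Theta_n$, and all other terms come from proper subwords. So the first assertion follows from Lemma 2(ii).

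For $u\in W_{n-1}$ we have

$$\operatorname{Hom}(P(j_n^2),\nabla_u)=\operatorname{Hom}(j_n^2,\nabla_u)\simeq\operatorname{Hom}(j_n,\nabla_uj_n^{-1})\simeq\operatorname{Hom}(T_{\omega_n},\nabla_{u\omega_n}).$$

By (F2) this is acyclic for $u\ne1$, and it has cohomology $R$ for $u=1$. A generator $P(j_n^2)\to R$ therefore induces a quasi-isomorphism on $\operatorname{Hom}(-,\nabla_u)$ for every $u$. Hence it is a homotopy equivalence. $\square$

Part (ii) of the next proposition is a form of relative Serre duality, known from [GHMN] in type $\mathcal A$ and from [HL] for Weyl groups. We include a proof, since we need it on the odd part as well.

**Proposition 2.** *For $E\in\mathcal H_{n-1}$ there are quasi-isomorphisms, natural in $M$,*

(i) $\operatorname{Hom}(Ej_n,M)\to\operatorname{Hom}(E,QM)$,

(ii) $\operatorname{Hom}(Ej_n^2,M)\to\operatorname{Hom}(E,PM)$.

*Proof.* (i) Since $Q(Ej_n)=E$, we obtain the map by applying $Q$. By (F2) it suffices to test it on $E=T_v$ and $M=\nabla_w$. We examine the two possibilities for $w$.

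*Case 1: $w\notin\omega_nW_{n-1}$.* The source is acyclic, because $T_vj_n\simeq T_{v\omega_n}$. The target is acyclic by Lemma 1(i) and Lemma 2.

*Case 2: $w=u\omega_n$ with $u\in W_{n-1}$.* Then $\nabla_w\simeq\nabla_uj_n^{-1}$ and $Q(\nabla_w)\simeq\nabla_u$. If $u\neq v$, both sides are acyclic. If $u=v$, both have cohomology $R$.

In the latter case, let $\theta:j_n\to j_n^{-1}$ be the product of the maps of Lemma 1(iv), with the identity on $R_t$ in type $\mathcal D$. It is the identity on $\Theta_n$. So for any $f:T_v\to\nabla_v$ we have $Q(f\otimes\theta)=f$. Thus our map induces a surjection $R\to R$, which is an isomorphism.

(ii) We obtain the map by applying $P$ and then using an equivalence $R\to P(j_n^2)$ from Lemma 4. We test it on $M=T_w$. If $w\in W_{n-1}$, it is a quasi-isomorphism by (6).

Let $w\notin W_{n-1}$. The target is acyclic by Lemma 4(i). By Lemma 1(i) we can write $w=du$ with $u\in W_{n-1}$, where $\omega_n=d'd$ and $d$ is a non-empty suffix. Since $T_u$ commutes with $j_n$, we have

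$$T_wj_n^{-1}\simeq T_d\,j_n^{-1}T_u\simeq T_{d'}^{-1}T_u .$$

The functor $Q$ vanishes on every term of the last complex, by Lemma 2. So part (i) shows that the source, which is equivalent to $\operatorname{Hom}(Ej_n,T_wj_n^{-1})$, is acyclic too. $\square$

We now make the notion of representability precise. Let $\mathcal M_n$ be the abelian category of graded linear functors from $\mathcal S_n$ to graded vector spaces. The functors $\operatorname{Hom}(B,-)$, for $B\in\mathcal S_n$, are projective. Hence $E\mapsto\operatorname{Hom}(E,-)$ is a fully faithful, exact, contravariant functor $\mathcal H_n\to D^b(\mathcal M_n)$.

**Definition 4.** A complex $E\in\mathcal H_n$ *represents* $F\in D^b(\mathcal M_n)$ if $\operatorname{Hom}(E,-)\cong F$. It has a *filtration with quotients* $Y_1,\dots,Y_r$ if it is an iterated extension, by exact triangles, in which each $Y_i$ is used once.

If $E$ represents $F\in\mathcal M_n$, then there is a natural quasi-isomorphism $\operatorname{Hom}(E,X)\to F(X)$ for all bounded complexes $X$. It is $R$-linear, since left multiplications are natural endomorphisms. By full faithfulness, if two terms of an exact triangle are representable then so is the third, and the representing complexes form an exact triangle with the arrows reversed.

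We can now prove the main result.

**Theorem 3.** *For Soergel bimodules of type $\mathcal B_N$ or $\mathcal D_N$, and for $0\le k\le N$, the functor $HH^k$ is represented by a bounded complex $E^k$ of Soergel bimodules of the same type. This complex has a filtration with the following quotients.*

1) *In type $\mathcal B$: the complexes $j_I^2(-2k)$, for $I\subset\{1,\dots,N\}$ with $|I|=k$.*

2) *In type $\mathcal D$: the complexes $j_Ij_{I'}(-2|I|)[\,|I|-k\,]$, for $I,I'\subset\{1,\dots,N\}$ with $|I|+|I'|=2k$.*

*Proof.* Suppose that $E\in\mathcal H_{n-1}$ represents $F$. By (6) and Proposition 2,

$$E,\quad Ej_n,\quad Ej_n^2\qquad\text{represent}\qquad F\circ K,\quad F\circ Q,\quad F\circ P,\quad\text{respectively.} \tag{7}$$

*Type $\mathcal B$.* We construct complexes $E_n^k$ representing $H_n^k$ by induction on $n$. We start from $E_0^0=R$, and $E_0^k=0$ for $k\neq0$. Since $C=P$, the sequence (3) and the rule (7) show that $H_n^k$ is representable. They also give an exact triangle

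$$E_{n-1}^{k-1}\,j_n^2(-2)\to E_n^k\to E_{n-1}^k .$$

This proves 1).

*Type $\mathcal D$.* We treat the even and odd parts together. Define functors $F^m_n$ on $\mathcal S_n$ by

$$F_n^{2k}=\begin{cases}H_n^k&\text{on even objects},\\0&\text{on odd objects},\end{cases}\qquad F_n^{2k-1}=\begin{cases}0&\text{on even objects},\\H_n^k&\text{on odd objects}.\end{cases}$$

Put $\varepsilon_m=1$ for $m$ even and $\varepsilon_m=0$ for $m$ odd. Let $G$ be the last term of (3) for the functor $F^m_n$. Theorem 2 then gives two exact triangles in $D^b(\mathcal M_n)$:

$$F^m_{n-1}\circ K\to F_n^m\to G,$$

$$\big((F^{m-1}_{n-1}\circ Q)/x_n\big)(2)[-\varepsilon_m]\to G\to (F^{m-2}_{n-1}\circ P)(2).$$

Introduce the complexes

$$\kappa_i=[\,\underline{R(-1)}\xrightarrow{\ x_i\ }R(1)\,].$$

The variable $x_n$ acts injectively on $F_{n-1}^{m-1}\circ Q$. So if $E$ represents $F^{m-1}_{n-1}$, then $\kappa_nEj_n(1)$ represents $(F^{m-1}_{n-1}\circ Q)/x_n$.

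Start from $E_0^{(0)}=R$, and $E_0^{(m)}=0$ for $m\ne0$. By (7) and induction, $F_n^m$ is represented by a complex $E_n^{(m)}$ with a filtration with the three quotients

$$E_{n-1}^{(m)},\qquad \kappa_nE_{n-1}^{(m-1)}j_n(-1)[\varepsilon_m],\qquad E_{n-1}^{(m-2)}j_n^2(-2).$$

We now unwind this recursion. Its branches are indexed by sequences $a\in\{0,1,2\}^N$ with sum $m$. Let $r$ be the number of entries equal to $1$. The partial sum $a_1+\dots+a_i$ changes parity exactly at these entries, so $\lfloor r/2\rfloor$ of them contribute a shift $[1]$. Hence $E^k:=E_N^{(2k)}$ has a filtration with quotients

$$\Big(\prod_{a_i=1}\kappa_i\Big)\,j_1^{a_1}\cdots j_N^{a_N}\,(-2k)\,[r/2],\qquad a_1+\dots+a_N=2k. \tag{8}$$

All these complexes are even. So $E^k$ is a complex of Soergel bimodules of type $\mathcal D_N$.

Finally, each $\kappa_i$ has a filtration with quotients $R(-1)$ and $R(1)[-1]$. Put $i$ in $I\setminus I'$ for the first choice, and in $I'\setminus I$ for the second. Put $i$ in $I\cap I'$ when $a_i=2$. The resulting internal shift is

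$$|I'|-|I|-2k=-2|I|,$$

and the cohomological shift is

$$r/2-|I'\setminus I|=|I|-k.$$

This proves 2). $\square$

**Remark 1.** Send $R(1)$ to $v^{-1}$ in the Grothendieck group. The class of $E^k(2k)$ is then exactly the element of [TZ] recalled in the Introduction. The coarser filtration (8) lifts their other expression for the same element, through the product $\prod_i\big(1+(v-v^{-1})j_i-j_i^2\big)$, because $\kappa_i$ has class $v-v^{-1}$.

Write $HHH^k(X)$ for the cohomology of the complex $HH^k(X)$. Since $\operatorname{Hom}(Y,X)\simeq HH^0(Y^{-1}X)$ for every Rouquier complex $Y$, we obtain the following.

**Corollary 1.** *For every braid $\beta$ of type $\mathcal B_N$ or $\mathcal D_N$ there is a spectral sequence converging to $HHH^k(\beta)$, whose first page is*

$$\bigoplus_{|I|=k}HHH^0(j_I^{-2}\beta)(2k),\qquad\text{respectively}\qquad \bigoplus_{|I|+|I'|=2k}HHH^0(j_I^{-1}j_{I'}^{-1}\beta)(2|I|)[\,k-|I|\,].$$

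## 5. Homology of links in the solid torus

Besides the usual Markov rule, the traces of [GL, Ge, La] satisfy rules involving the conjugates

$$t_n'=D\,T_t\,D^{-1},\qquad\text{where } D=T_{n-1}\cdots T_1.$$

In type $\mathcal B$, the closure of $\beta t_n'$ with $\beta$ on $n-1$ strands is the closure of $\beta$ together with a separate loop around the core of the solid torus. The aim of this section is to lift these rules to homology.

**Lemma 5.** *We have $P(t_n')\simeq0$ and $Q(t_n')=R$. Moreover, $K(t_n')\simeq\kappa_n$ in type $\mathcal B$, and $K(t_n')\simeq0$ in type $\mathcal D$.*

*Proof.* The assertion on $Q$ follows from Lemma 2(ii).

Apply Lemma 1(iv) to each letter of $D^{-1}$. It shows that $t_n'$ lies in the triangulated category generated by the shifts of

$$D\,T_t\,T_{i_1}\cdots T_{i_r},\qquad i_1<\dots<i_r\le n-1.$$

The letters after the first gap in the sequence $0,i_1,\dots,i_r$ can be moved to the far left, using $DT_i\simeq T_{i-1}D$ for $i\geq2$. So each of these complexes has the form $LT_d$, where $L\in\mathcal H_{n-1}$ and $d$ is a non-empty prefix of $\omega_n$. By Lemmas 2(i) and 4(i), we get $P(t_n')\simeq0$.

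In the same way, expanding the letters of $D$ shows that $t_n'^{-1}$ is built from complexes $\nabla_dL$. Here $d$ is a non-empty suffix of $\omega_n$, and $L$ is a Rouquier complex in $\mathcal H_{n-1}$. Hence $K(t_n'^{-1})\simeq0$.

In type $\mathcal D$ we have $t_n'=t_n'^{-1}$, and the proof is complete. In type $\mathcal B$ we conjugate the triangle $\kappa_1\to T_t\to T_t^{-1}$ by $D$. By Lemma 1(iii) we have $D\kappa_1D^{-1}\simeq\kappa_n$. Applying $K$ gives $K(t_n')\simeq\kappa_n$. $\square$

**Theorem 4.** *Let $X\in\mathcal H_{n-1}$. Then the complex $H_n^k(Xt_n')$ is quasi-isomorphic to*

$$\begin{array}{ll}
\big(H^k_{n-1}(X)/x_n\big)(1)[-1] & \text{in type }\mathcal B,\\[2pt]
\big(H^{k-1}_{n-1}(X)/x_n\big)(2) & \text{in type }\mathcal D,\text{ if } X \text{ is even},\\[2pt]
\big(H^{k}_{n-1}(X)/x_n\big)(2)[-1] & \text{in type }\mathcal D,\text{ if } X \text{ is odd}.
\end{array}$$

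*In type $\mathcal D$, put $U_i=t_i'R_t$. For $n\ge2$ and even $X\in\mathcal H_{n-2}$ we have*

$$H_n^k(XU_{n-1}U_n)\simeq\big(H_{n-2}^{k-1}(X)/(x_{n-1},x_n)\big)(4)[-1].$$

*Proof.* The sequences of Theorem 2 are natural, so they give exact sequences of complexes. By Lemma 5, all terms involving $P(Xt'_n)$ are contractible.

In type $\mathcal B$, the sequence (3) then gives $H_n^k(Xt_n')\simeq H^k_{n-1}(X\kappa_n)$. This is the first formula, since $x_n$ acts injectively on the terms of $H^k_{n-1}(X)$.

In type $\mathcal D$ the terms involving $K$ are contractible as well, and $Q(Xt_n')=X$. So (3) and (4) give the second formula, while (3) and (5) give the third.

For $n\geq2$, the same argument applies with a factor $R_t$ to the right of $t_n'$. Since

$$XU_{n-1}U_n=(Xt_{n-1}'R_t)\,t_n'\,R_t,$$

it yields

$$H_n^k(XU_{n-1}U_n)\simeq \big(H_{n-1}^k(Xt_{n-1}')/x_n\big)(2)[-1].$$

Now apply the second formula. $\square$

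We end with three remarks.

**Remarks.** (i) In type $\mathcal B$, Theorem 4 says that adding a separate positive loop around the core changes the triply graded homology of a link in the solid torus only by a shift of gradings. This lifts the rule $tr(\beta t_n')=y\,tr(\beta)$, for the value $y=v-v^{-1}$ taken by the geometric trace [TZ].

(ii) In type $\mathcal D$, a pair of loops raises the Hochschild degree by one, shifts the homological degree by one, and divides out two variables. This lifts the relation $y^2=-(v-v^{-1})^2a$ of [TZ], where $a$ records the Hochschild degree. The square root $y$ appears here as the passage through the odd part of $\mathcal S_n$.

(iii) The argument rests on the fact that $W_{n-1}$ has only three double cosets in $W_n$ for $n\ge2$. We make no claim about the exceptional types.
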